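# Exactly when kinship hinders cooperation in heterogeneous populations

Claude

*Autonomous unpublished manuscript*

**Abstract**

Relatives who interact repeatedly can cooperate through both kinship and reciprocity. Zhang, Dong, Qin and Gavrilets (2023) found that these mechanisms conflict in heterogeneous Prisoner's Dilemma and Public Goods games, assuming that individuals for whom cooperation is dominant in a single round cooperate unconditionally. We remove this assumption and give necessary and sufficient conditions for full cooperation to be the outcome of a subgame perfect equilibrium. The conditions hold for every group size, relatedness and continuation probability, and allow arbitrary mixed strategies. The range of relatedness in which cooperation appeared impossible disappears, as do the upward jumps of the critical probability. Kinship can still hinder cooperation, but only if some individual's share of the total surplus exceeds the probability of another round. This bound is best possible. We also determine the most cooperative equilibrium of the Public Goods game for all parameter values, and show that with arbitrary pairwise relatedness, deciding whether full cooperation is sustainable is NP-hard.

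**Introduction**

Helping can be favored because the recipient is a relative (Hamilton, 1964) or because the help will be returned (Trivers, 1971). The two reasons need not reinforce each other. Reciprocity rests on the threat to withdraw help, and concern for the recipient makes that threat less credible. Bernheim and Stark (1988) identified this tension within families. Nakao (2008) studied it in a repeated Prisoner's Dilemma (PD) game, and Povey (2020) derived optimal punishments for altruists in a game of sequential punishment.

When defection is dominant for everybody, permanent defection is both credible and maximally severe. Full cooperation is then the outcome of a subgame perfect equilibrium (SPE) exactly when the GRIM strategy is an equilibrium. This principle underlies the analysis of the asymmetric Public Goods Game (PGG) by Hauser et al. (2019) and its extension to hypergraphs by Li et al. (2025).

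Zhang et al. (2023) introduced kinship into such games. At intermediate relatedness, cooperation is dominant for some players but not for others, and the principle no longer applies. They therefore assumed that the former players cooperate unconditionally (AllC). Under this assumption, the continuation probability needed for full cooperation jumps upward as more players adopt AllC. Moreover, full cooperation becomes impossible when just one player still prefers to defect. The folk theorem (Fudenberg and Maskin, 1986) indicates that the assumption matters for very patient players, but it gives no threshold. To our knowledge, the threshold without the assumption has not been determined.

In this paper, we determine it for both games. A player who prefers to help can be induced to punish if failing to punish is itself punished. We bound the effect of all such schemes and show that punishments lasting one round attain the bound. We then obtain a sharp condition under which increasing relatedness cannot destroy cooperation.

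The form of our strategies is classical. They are simple penal codes of the stick-and-carrot type (Abreu, 1986, 1988), combining contrition (Sugden, 1986) with the round of mutual defection used by Win-Stay Lose-Shift (Nowak and Sigmund, 1993). Wolitzky (2013) described maximal cooperation by a greatest fixed point in games where all players prefer to defect. Our contribution is the exact condition when the players' dominant actions differ, together with its consequences for kinship.

**Analytical results**

We first describe the model and then treat the 2-person PD game, the $n$-person PD game and the PGG. All proofs are in the Supplementary Materials (SM).

There are $n\ge2$ players. Player $i$ can produce a benefit $b_i$ at a cost $c_i$. Unless stated otherwise, $0<c_i<b_i$. We call $s_i=b_i-c_i$ the *surplus* of player $i$. The action $x_i$ lies in $\{0,1\}$ in the PD game, where $1$ is cooperation (C) and $0$ is defection (D). In the PGG it lies in $[0,1]$. The material payoffs in the two games are, respectively,

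$$f_i=-c_ix_i+\sum_{j\ne i}\frac{b_jx_j}{n-1}\qquad\text{and}\qquad f_i=-c_ix_i+v_i\sum_j b_jx_j ,$$

where the shares satisfy $\sum_i v_i=1$ and $0\le v_i<c_i/b_i$. With relatedness $r\in[0,1]$, the inclusive payoff is

$$u_i=f_i+r\sum_{j\ne i}f_j=a_ix_i+\sum_{j\ne i}\beta_{ij}x_j . \tag{1}$$

**Table 1. Coefficients of the inclusive payoff.** The coefficient $a_i$ changes sign at $r=\gamma_i$.

| | $a_i$ | $\beta_{ij}$ | $\gamma_i$ |
|---|---|---|---|
| PD | $rb_i-c_i$ | $(1-r)\dfrac{b_j}{n-1}+rs_j$ | $c_i/b_i$ |
| PGG | $(v_i+r(1-v_i))b_i-c_i$ | $(1-r)v_ib_j+rs_j$ | $\dfrac{c_i/b_i-v_i}{1-v_i}$ |

We order the players so that $\gamma_1\le\dots\le\gamma_n$. We write $\beta_j$ for $\beta_{ij}$ when it does not depend on $i$, and $y^+$ for $\max\{y,0\}$.

After each round the actions are observed, and play continues with probability $\omega\in(0,1)$. Player $i$ maximizes the expectation of $(1-\omega)\sum_{t\ge1}\omega^{t-1}u_i(t)$. Strategies may be mixed and may depend on the whole history, including public random signals. The equilibria we construct are pure and use no signals, so the results hold with or without randomization.

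Full cooperation is *sustainable* if some SPE has $x_i=1$ for all players in every round on its path. The *critical probability* $\omega^*(r)$ is the infimum of the values of $\omega$ for which this holds, and is $1$ if there are none.

We call player $i$ *reluctant* if $a_i<0$ and *willing* if $a_i\ge0$. Our results rest on the system

$$\kappa_i z_i\le\omega\sum_{j\ne i}\beta_{ij}z_j\quad(i=1,\dots,n),\qquad
\kappa_i=\begin{cases}-a_i,& i\text{ reluctant},\\ (1-\omega)a_i,& i\text{ willing},\end{cases} \tag{2}$$

for $z\in[0,1]^n$. Here $z_i$ measures how far player $i$ can be moved from her dominant action. For a reluctant player it is help given, and for a willing player it is help withheld. The factor $1-\omega$ appears because a reluctant player must help in every round, whereas a willing player need only punish for one.

**The 2-person asymmetric PD game.** Suppose that $\gamma_1<\gamma_2$. Proposition 1 below gives three regimes.

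- For low relatedness $r<\gamma_1$, we recover the GRIM threshold
$$\omega^*(r)=\max\left\{\frac{c_2-rb_2}{b_1-rc_1},\ \frac{c_1-rb_1}{b_2-rc_2}\right\}.$$
- For intermediate relatedness $\gamma_1\le r<\gamma_2$,
$$\omega^*(r)=\max\left\{\frac{c_2-rb_2}{b_1-rc_1},\ \frac{rb_1-c_1}{(rb_1-c_1)+(b_2-rc_2)}\right\}. \tag{3}$$
After a deviation by player 2, the players choose (D, C) for one round. After a deviation by player 1, including a failure to punish, they choose (D, D) for one round. Cooperation then resumes.
- For high relatedness $r\ge\gamma_2$, we have $\omega^*(r)=0$.

The first term in (3) measures the temptation of player 2 and decreases to zero. The second measures the difficulty of making player 1 punish and increases from zero. Thus the maximum first falls and then rises.

For example, the simulations of Zhang et al. use $b_1=b_2=3$, $c_1=1/2$ and $c_2=1$. Under the AllC assumption, full cooperation is impossible for $1/6<r<1/3$. Formula (3) gives $\omega^*(r)\le6/35$ throughout this range, which is below $\omega^*(0)=1/3$.

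**The *n*-person asymmetric PD game.** For a set $S$ of players, let $\beta(S)=\sum_{j\in S}\beta_j$.

**Proposition 1.** *Consider the PD game.*

*(i) Full cooperation is sustainable if and only if there is a set $S$ containing all reluctant players such that*

$$\kappa_i\le\omega\,\beta(S\setminus\{i\})\qquad\text{for every }i\in S. \tag{4}$$

*(ii) This holds if and only if $\omega\ge\omega^*(r)$. For $r\ge\gamma_n$ we have $\omega^*(r)=0$. For $r<\gamma_n$ we have $\omega^*(r)=\min\{1,\min_{|S|\ge2}\phi_S(r)\}$, where*

$$\phi_S(r)=\max\left\{\max_{1\le i\le n}\frac{-a_i}{\beta(S\setminus\{i\})},\ \max_{j\in S}\frac{a_j^+}{a_j^++\beta(S\setminus\{j\})}\right\}.$$

*(iii) The function $\omega^*$ is continuous on $[0,\gamma_n)$. If $\gamma_{n-1}<\gamma_n$, it is positive and strictly increasing on an interval immediately to the left of $\gamma_n$.*

Condition (4) is easy to test. Start with the whole group and repeatedly remove any player who violates it. No member of a set satisfying (4) is ever removed, so full cooperation is sustainable exactly when all reluctant players survive.

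The AllC assumption amounts to requiring that $S$ contain only reluctant players. Without it, there are no upward jumps. Nevertheless, part (iii) shows that the critical probability is non-monotonic in every PD game with distinct cost-benefit ratios.

**Heterogeneous PGG.** In the PGG, players can give or withhold part of a contribution. This lets us find the most cooperative equilibrium even when full cooperation fails. Define the contribution rate of player $i$ as the expectation $X_i$ of $(1-\omega)\sum_{t\ge1}\omega^{t-1}x_i(t)$.

**Proposition 2.** *Consider the PGG with arbitrary shares.*

*(i) System (2) has a greatest solution $z^*\in[0,1]^n$. Put $\bar x_i=z_i^*$ for reluctant players and $\bar x_i=1$ for willing players. Every SPE has $X_i\le\bar x_i$ for all $i$, and some SPE plays $\bar x$ in every round. If $z^*=0$, then in every SPE each player uses her dominant action after every history.*

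*(ii) Full cooperation is sustainable if and only if $z_i^*=1$ for all reluctant players, or equivalently $\omega\ge\omega^*(r)$. The function $\omega^*$ is continuous on $[0,1]$.*

*(iii) For equal shares, put $w_j=\kappa_j+\omega\beta_j$ and*

$$F(\mu)=\sum_{j=1}^n\frac{\omega\beta_j}{\max\{w_j,\mu\}} .$$

*If $F(0)<1$, then $z^*=0$. Otherwise $z_j^*=\min\{1,\mu^*/w_j\}$, where $\mu^*$ is the largest root of $F(\mu)=1$. For $r<\gamma_n$, full cooperation is therefore sustainable if and only if*

$$F\Big(\max_{i\text{ reluctant}}w_i\Big)\ge1.$$

For two players with $\gamma_1<r<\gamma_2$, the condition in (ii) reads

$$\omega\beta_{21}\ge-a_2\qquad\text{and}\qquad\omega^2\beta_{12}\beta_{21}\ge-(1-\omega)a_1a_2 .$$

Kinship can be harmful here too. With equal shares, $(b_1,c_1)=(200,101)$ and $(b_2,c_2)=(20,19)$, we obtain $\omega^*(0)=0.1$ and $\omega^*(1/2)\approx0.446$.

**How much kinship can hinder cooperation.** Let

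$$\sigma=\frac{\max_i s_i}{\sum_i s_i}$$

be the largest share of the total surplus produced by one player.

**Proposition 3.** *(i) In both games, if $\omega\ge\sigma$, then full cooperation is sustainable if and only if*

$$-a_i\le\omega\sum_{j\ne i}\beta_{ij}\qquad\text{for all }i. \tag{5}$$

*If (5) holds at some relatedness, it holds at every higher relatedness. Consequently,*

$$\omega^*(r')\le\max\{\omega^*(r),\sigma\}\qquad\text{whenever }r'\ge r. \tag{6}$$

*(ii) Let $n\ge3$, let any positive surpluses be given, and let $\omega<\sigma$. For every sufficiently small $r>0$, there is a PGG with these surpluses in which full cooperation is sustainable without kinship but not at relatedness $r$.*

*(iii) Let $0<\omega<\sigma_0<1$ and $0<r<1$. There are PD games with $\sigma<\sigma_0$ and $\omega^*(r)>\omega$ in which $\omega^*(0)$ is arbitrarily small.*

Parts (ii) and (iii) show that the constant $\sigma$ in (6) is best possible in each game. Since $\sigma<1$, kinship never makes full cooperation impossible for all $\omega$ if it was possible at a lower relatedness.

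Consider the example in Figures 2–5 of Zhang et al., with $c_i=1$, $b_i=2-(i-1)/n$ and equal shares in the PGG. Here $\sigma=2/(n+1)$. For $n\ge3$ and $r=\gamma_1$, both games satisfy

$$-a_i=1-\frac{b_i}{2}<\frac12,\qquad \sum_{j\ne i}\beta_j\ge\frac12+\frac12\sum_{j\ne i}s_j\ge1 .$$

Hence at $\omega=1/2$, the value used in their Figures 3 and 5, full cooperation is sustainable for every $r\ge\gamma_1$.

**Unequal relatedness and harmful help.** The equilibrium conditions based on (2) require only the form (1) with $\beta_{ij}\ge0$. They therefore extend to pairwise relatedness, $u_i=\sum_k r_{ik}f_k$ with $r_{ii}=1$, whenever nobody is harmed by another's cooperation. In the PD game this means

$$\frac1{n-1}\sum_{k\ne j}r_{ik}\ge r_{ij}\,\frac{c_j}{b_j}\qquad\text{for all }i\ne j.$$

The removal procedure then works with $\sum_{j\in S\setminus\{i\}}\beta_{ij}$ in place of $\beta(S\setminus\{i\})$. Without the sign condition, no polynomial-time test exists unless P = NP.

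**Proposition 4.** *Deciding whether full cooperation is sustainable in a PD game with pairwise relatedness is NP-hard. This holds even if $0<c_i<b_i$ and $r_{ij}=r_{ji}\in\{0,\frac14,\frac12\}$ for all $i\ne j$.*

Zhang et al. also allow $c_j\ge b_j$ in the $n$-person PD game. Proposition 1(i) remains valid as long as all $\beta_j\ge0$. If $\beta_j<0$, then $a_j\le\beta_j<0$, so everyone prefers that $j$ defect and full cooperation is Pareto dominated. Exchanging the labels C and D for these players restores the sign condition. Condition (4) then decides whether the outcome in which exactly these players defect is sustainable. The Pareto-dominated outcome itself is treated for sufficiently large $\omega$ in SM Appendix C.

**Discussion**

The conclusion of Zhang et al. that kinship can hinder cooperation survives when all strategies are allowed, but it takes a different form. The upward jumps and the impossible range are consequences of the AllC assumption. The remaining obstacle is a relative who values her own contribution so highly that her groupmates cannot induce her to withhold it. This requires a surplus share greater than $\omega$. If nobody produces more than half of the surplus, an expected duration of two rounds is enough to exclude it.

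The impossible range does return under a stronger equilibrium concept. For $\gamma_{n-1}<r<\gamma_n$, full cooperation is the unique best outcome for every player except $n$. Any continuation that punishes player $n$ therefore makes everybody strictly worse off. Weak renegotiation-proofness, which forbids one continuation of an equilibrium from strictly Pareto dominating another (Farrell and Maskin, 1989), then excludes full cooperation.

Several questions remain. We have not determined the most cooperative equilibrium of the PD game below its threshold, although Lemma 1 bounds it. Nor have we determined, for small $\omega$, when Pareto-dominated full cooperation is sustainable. Finally, our results concern equilibrium and do not show that these strategies evolve. Simulations restricted to AllC, AllD and GRIM cannot produce them, so it would be useful to add one-round punishments to the island model.

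**Supplementary Materials**

**Appendix A. The equilibrium conditions and the PD game**

The two lemmas apply to any payoffs of the form (1) with $\beta_{ij}\ge0$. Given $z\in[0,1]^n$, write

$$D_i=\sum_{j\ne i}\beta_{ij}z_j,\qquad [L_i,H_i]=\begin{cases}[0,z_i],& i\text{ reluctant},\\ [1-z_i,1],& i\text{ willing}.\end{cases}$$

A history $h$ includes the current public signal, if there is one. Given $h$, the players' current actions are independent. Let $X_i(h)$ denote the contribution rate from $h$ onward.

**Lemma 1.** *Fix any SPE. For reluctant $i$, let $z_i=\sup_hX_i(h)$. For willing $i$, let $1-z_i$ be the infimum of the actions in the support of her mixed action at any history. In both cases histories off the equilibrium path are included. Then $z$ solves (2).*

*Proof.* Put $G_i=\sum_{j\ne i}\beta_{ij}L_j$. At every history, player $j$ chooses $x_j\ge L_j$ almost surely. Hence, however player $i$ behaves, the term $\sum_{j\ne i}\beta_{ij}x_j$ in her payoff is at least $G_i$ in every round. Also $X_j(h)\le H_j$ at every history. Hence in every equilibrium continuation, the expected discounted average of this term is at most $G_i+D_i$.

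Fix $h$, and let $e$ be the expected value of this term in the current round. It does not depend on the current action of $i$.

Suppose that $i$ is reluctant. Her equilibrium payoff at $h$ is at most

$$a_iX_i(h)+(1-\omega)e+\omega(G_i+D_i).$$

Choosing $0$ forever gives at least $(1-\omega)e+\omega G_i$. Thus $-a_iX_i(h)\le\omega D_i$. Taking the supremum over $h$ gives her inequality in (2).

Suppose that $i$ is willing. Choosing $x$ now and following the equilibrium afterwards gives at most

$$(1-\omega)(a_ix+e)+\omega(a_i+G_i+D_i).$$

Choosing $1$ forever gives at least $a_i+(1-\omega)e+\omega G_i$. Almost every action that she uses at $h$ is optimal, and so satisfies $(1-\omega)a_i(1-x)\le\omega D_i$. This condition is closed, so it holds on the whole support. Taking the supremum over $x$ and $h$ gives her inequality in (2). ∎

**Lemma 2.** *Let $z$ solve (2), with $z\in\{0,1\}^n$ in the PD game. Then some pure SPE plays $(H_1,\dots,H_n)$ in every round.*

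*Proof.* Use a normal state and one punishment state for each player.

- In the normal state, every player $j$ chooses $H_j$.
- In the punishment state of $i$, every $j\ne i$ chooses $L_j$. Player $i$ chooses $H_i$ if reluctant and $L_i$ if willing.

Play starts in the normal state. If exactly one player departs from the prescribed actions, the next round is played in her punishment state. Otherwise it is played in the normal state.

By the one-shot deviation principle (Fudenberg and Tirole, 1991), a profile in a discounted game with bounded payoffs and observed actions is a SPE if nobody gains by deviating at one history and conforming afterwards.

In every state, the action prescribed to $i$ is within $z_i$ of a dominant action. A deviation therefore gains at most $|a_i|z_i$ in the current round. It replaces the following normal round by her punishment round, which lowers her payoff in that round by $D_i+a_i^+z_i$. Later rounds are unchanged. The deviation is thus unprofitable if

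$$|a_i|z_i\le\omega(D_i+a_i^+z_i).$$

For either type of player, this is (2). ∎

*Proof of Proposition 1.* (i) Apply Lemma 1 to a SPE with full cooperation. Reluctant players have $z_i=1$. Willing players have $z_i\in\{0,1\}$ because actions are binary. Thus $S=\{i:z_i=1\}$ satisfies (4). Conversely, apply Lemma 2 to the indicator vector of $S$, for which every $H_i=1$.

(ii) For $r\ge\gamma_n$, take $S=\varnothing$. For $r<\gamma_n$, a set as in (i) must have at least two members. For a set of at least two players that contains all reluctant players, (4) is equivalent to $\phi_S(r)\le\omega$. Adding a reluctant player to a set cannot increase $\phi_S$. The minimum may therefore be taken over all sets with $|S|\ge2$.

(iii) All $\beta_j$ are positive, so each $\phi_S$ is continuous on $[0,1]$. This proves the first claim.

Suppose that $\gamma_{n-1}<\gamma_n$. At $r=\gamma_n$, the first inner maximum in $\phi_S$ is zero. The second is positive, because $S$ contains some $j<n$. Hence, just to the left of $\gamma_n$,

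$$\phi_S(r)=\max_{j\in S\setminus\{n\}}\frac{a_j}{a_j+\beta(S\setminus\{j\})}\in(0,1).$$

With $t=(1-r)/r$, we have

$$\frac{a_j}{\beta(S\setminus\{j\})}=\frac{s_j-tc_j}{\sum_{k\in S\setminus\{j\}}\big(s_k+tb_k/(n-1)\big)} .$$

This ratio strictly increases with $r$ wherever it is positive. Finite maxima and minima of strictly increasing functions are strictly increasing, which proves the second claim. ∎

**Appendix B. The PGG**

*Proof of Proposition 2.* (i) The zero vector solves (2). Let $z^*$ be the coordinatewise supremum of all solutions. Every solution satisfies $\kappa_iz_i\le\omega\sum_{j\ne i}\beta_{ij}z_j^*$. Taking the supremum on the left shows that $z^*$ is a solution. The remaining statements follow from Lemmas 1 and 2.

(ii) The criterion in terms of $z^*$ follows from (i). It is equivalent to the existence of $z\in[0,1]^n$ with

$$-a_i\le\omega D_i\quad\text{and}\quad(1-\omega)a_i^+z_i\le\omega D_i\qquad\text{for all }i, \tag{7}$$

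since raising the coordinates of reluctant players to $1$ preserves (7). Raising $\omega$ also preserves (7). By compactness of $[0,1]^n$, the pairs $(r,\omega)$ for which (7) is solvable form a closed subset of $[0,1]\times(0,1)$. Thus sustainability is equivalent to $\omega\ge\omega^*(r)$, and $\omega^*$ is lower semicontinuous.

For upper semicontinuity, fix $r$ and let $\omega^*(r)<\omega<1$. Since $\omega^*=0$ on $[\gamma_n,1]$, we may assume $r\le\gamma_n$. It suffices to find $z$ for which all inequalities in (7) are strict, as they then persist near $r$.

If $r<\gamma_n$, take a solution for a slightly smaller continuation probability, with all reluctant coordinates equal to $1$. Reluctant players have $D_i>0$ by (7). If $i$ is willing, then $r>0$ and $D_i\ge\beta_{in}>0$. All inequalities are therefore strict at $\omega$.

If $r=\gamma_n$, take $z_n=1$ and $z_i=\varepsilon$ for $i<n$. Then $a_n=0<D_n$, while $a_i\ge0$ and $D_i\ge\beta_{in}>0$ for $i<n$. All inequalities are strict for small $\varepsilon>0$.

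(iii) With equal shares, (2) says that $w_jz_j\le\mu$ for all $j$, where $\mu=\omega\sum_k\beta_kz_k$. A nonzero solution has $\mu>0$ and

$$z_j\le\min\{1,\mu/w_j\}=\frac{\mu}{\max\{w_j,\mu\}} .$$

Multiplying by $\omega\beta_j$ and summing gives $F(\mu)\ge1$. Conversely, suppose that $\mu>0$ and $F(\mu)\ge1$. Then $z_j=\min\{1,\mu/w_j\}$ is a solution, since $w_jz_j\le\mu\le\mu F(\mu)=\omega\sum_k\beta_kz_k$. The function $F$ is continuous and nonincreasing, is constant near zero, and tends to zero at infinity. The formulas follow. ∎

**Appendix C. The sharp bound**

*Proof of Proposition 3.* (i) Consider the inequality

$$(1-\omega)a_i\le\omega\sum_{j\ne i}\beta_{ij}. \tag{8}$$

Both sides are affine in $r$. It holds at $r=0$, where $a_i<0$. At $r=1$ it becomes $s_i\le\omega\sum_js_j$, which holds because $\omega\ge\sigma$. Hence (8) holds for all $r\in[0,1]$.

If (5) holds as well, then $z=(1,\dots,1)$ solves (2), and Lemma 2 gives full cooperation. Conversely, (5) is necessary by Lemma 1.

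The inequalities (5) are also affine in $r$, and they hold at $r=1$. If they hold at $r$, they therefore hold on $[r,1]$. To obtain (6), take $\omega=\max\{\omega^*(r),\sigma\}$ when this is less than $1$. Otherwise (6) is trivial.

(ii) Relabel the players so that $s_1$ is the largest surplus. For $0\le\varepsilon<1$, put $v_1=\varepsilon$ and $v_i=(1-\varepsilon)/(n-1)$ for $i>1$. Define

$$b_i=\frac{s_i+\omega v_iB}{1-(1-\omega)v_i},\qquad c_i=b_i-s_i,$$

where $B$ is determined by $B=\sum_ib_i$. All $v_i<1$, so the coefficient of $B$ in this sum is less than $\sum_iv_i=1$. Hence $B$ is unique, positive and continuous in $\varepsilon$. Rearranging gives

$$c_i-v_ib_i=\omega v_i\sum_{j\ne i}b_j . \tag{9}$$

For $\varepsilon>0$ we have $v_ib_i<c_i<b_i$, so this is an admissible PGG. By (9), at $r=0$ the vector $z=(1,\dots,1)$ solves (2) with equality. Thus full cooperation is sustainable without kinship.

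At $\varepsilon=0$ we have $c_1=0$, $a_1=rs_1$ and $\beta_{1j}=rs_j$. Since $\omega<\sigma$, there is $\zeta\in(0,1)$ such that, for every $r>0$,

$$\omega\sum_{j\ne1}\beta_{1j}<\zeta(1-\omega)a_1 . \tag{10}$$

By (9) and $\beta_{21}>0$, the inequality

$$\omega\Big(\zeta\beta_{21}+\sum_{j\ge3}\beta_{2j}\Big)<-a_2 \tag{11}$$

holds at $r=0$, and hence for all small $r>0$. Fix such an $r$. Both strict inequalities persist for small $\varepsilon>0$.

By (10), player 1 is willing and every solution of (2) has $z_1<\zeta$. By (11), player 2 is reluctant and every solution has $z_2<1$. Full cooperation is therefore not sustainable.

(iii) Choose $\tau\in(\omega,\sigma_0)$. Then choose $n\ge3$ so large that

$$\frac{\tau}{1-(1-\tau)^{n-1}}<\sigma_0,\qquad (1-\omega)r>\omega\Big(r+\frac1{n-1}\Big)\frac{1-\tau}{\tau}. \tag{12}$$

For $j<n$, put $b_j=(1-\tau)^{j-1}$ and $c_j=\varepsilon$. Put $b_n=\varepsilon$ and $c_n=\varepsilon(1+r)/2$, so that player $n$ is reluctant at $r$.

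As $\varepsilon\to0$, we have $\omega^*(0)\to0$, and $\sigma$ tends to the first fraction in (12). For $j<n$, we also have $a_j\to rb_j$, while $\sum_{k>j}\beta_k$ tends to a limit of at most $(r+\frac1{n-1})b_j(1-\tau)/\tau$. Hence, for small $\varepsilon$,

$$\kappa_j>\omega\sum_{k>j}\beta_k$$

for all $j<n$. This also holds for $j=n$, where the sum is empty. The member with the smallest index in any nonempty set therefore violates (4). Thus $\omega^*(r)>\omega$. ∎

*Remark.* Consider the PD game with arbitrary positive $b_j$ and $c_j$. Suppose that some $s_j>0$ and that $\omega\ge\max_js_j^+/\sum_js_j^+$. Then full cooperation is sustainable if and only if

$$-a_i\le\omega\sum_{j\ne i}\beta_j^+\qquad\text{for all }i.$$

For necessity, permanent defection gains $-a_i$ in every round and loses at most $\sum_{j\ne i}\beta_j^+$ in every round after the first. For sufficiency, use the strategies of Lemma 2 with $z=(1,\dots,1)$, except that players with $\beta_j<0$ cooperate in all states. These players are reluctant, so the punishment of any player $i$ costs her $a_i^++\sum_{j\ne i}\beta_j^+$. This deters reluctant players by hypothesis. It deters willing players by the proof of (8), with the sum restricted to those $j$ for which $s_j>0$.

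**Appendix D. Pairwise relatedness**

*Proof of Proposition 4.* It is NP-complete to decide whether a graph has an independent set of size $K$ (Karp, 1972). We may assume that the graph has at least one edge and no isolated vertices, and that $K$ does not exceed the number of vertices.

Replace each edge by two opposite arcs, and let $M$ be the number of arcs. Add isolated vertices until there are $V=4(M+3)$ vertices, and increase $K$ by the number added. Let $d_j$ be the degree of vertex $j$ in the undirected graph, and let $\alpha$ be the largest size of an independent set.

*The game.* There is one player for each vertex, one for each arc, and an additional player $0$. Thus $n=5M+13\ge23$. An arc has relatedness $0$ to its tail, $1/2$ to its head, and $1/4$ to every other vertex. All other pairs are unrelated. The row sum $\rho_i=\sum_kr_{ik}$ equals $\rho=1+M/4$ for a vertex, $4\rho$ for an arc, and $1$ for player $0$.

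Write $B_j=b_j/(n-1)$. The coefficient of $x_j$ in $u_i$ is $B_j\rho_i-r_{ij}(B_j+c_j)$, including when $i=j$. Put

$$\delta=n^{-4},\qquad\omega=n^{-6},\qquad\Lambda=M/\rho+K\delta<5,$$

and choose the following parameters.

| Player | $B$ | $c$ | Resulting $a$ |
|---|---|---|---|
| arc | $1/\rho$ | $4-1/\rho$ | $0$ |
| vertex $j$ | $\delta$ | $\delta M/4-2\omega d_j$ | $2\omega d_j$ |
| $0$ | $\delta$ | $\omega\Lambda/(1+\omega)$ | $-c_0$ |

Every player has $0<c<b$, and the game can be constructed in polynomial time. Arc players are indifferent between their actions within a round. Player $0$ receives $1/\rho$ from each cooperating arc and $\delta$ from each cooperating vertex. Vertex $j$ receives $\rho\delta$ from each other cooperating player who is not an arc. From the arcs she receives

$$T_j=\sum_{e\text{ with tail }j}x_e-\sum_{e\text{ with head }j}x_e\in[-d_j,d_j].$$

*An independent set gives an equilibrium.* Let $I$ be independent with $|I|=K$. Use the following states, in which all players not mentioned cooperate.

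- *Normal:* nobody defects.
- *Punishment:* player $0$, all arcs and all vertices in $I$ defect.
- *Reward:* the arcs with head in $I$ defect.
- *Penalty for $j\in I$:* the arcs with tail $j$ defect.

Start in Normal. From Punishment, move to Penalty for $j$ if $j$ was the only member of $I$ to cooperate, and otherwise move to Reward. From every other state, move to Punishment if player $0$ defected, and otherwise move to Normal.

An action that does not affect the transition is always prescribed to be a one-round best reply. Two cases remain.

First, a vertex $j\in I$ gains $2\omega d_j$ by cooperating in Punishment. Since $I$ is independent, $T_j=d_j$ in Reward, whereas $T_j=-d_j$ in her Penalty. Her discounted loss equals her gain.

Second, player $0$ gains $c_0$ by defecting outside Punishment. Her discounted loss is at least $\omega(\Lambda-c_0)=c_0$.

The profile is therefore a SPE with full cooperation.

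*An equilibrium gives an independent set.* Take any SPE with full cooperation, and any history. Let $p_j$ be the probability that vertex $j$ defects there, and use primes for the following round. Her unnormalized discounted payoff from the following round onward is $T_j'$ plus a remainder. The remainder lies in a fixed interval of length at most

$$\frac{a_j+V\rho\delta+2\omega d_j}{1-\omega}<n^{-2},$$

where we used $2d_j\le n$, $V\le n$ and $\rho\le n/10$.

If $p_j>0$, defection is optimal although it costs $2\omega d_j$ in the current round. Since $T_j'\ge-d_j$ after cooperation, this requires

$$\mathbb E[d_j-T_j'\mid j\text{ defects}]\le n^{-2}.$$

For an arc $e$ from $j$ to $l$, we have $1-x_e'\le d_j-T_j'$ and $x_e'\le d_l-T_l'$. The current actions of $j$ and $l$ are independent, so

$$p_jp_l\le\mathbb E\big[(1-x_j)(1-x_e')\big]+\mathbb E\big[(1-x_l)x_e'\big]\le n^{-2}(p_j+p_l).$$

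The vertices with $p_j>2n^{-2}$ therefore form an independent set. Hence, at every history, the expected number of defecting vertices is at most $\alpha+2/n$.

By defecting forever, player $0$ gains $c_0$ in every round. She loses at most $M/\rho+\delta(\alpha+2/n)$ in expectation in every round after the first. This deviation must be unprofitable, so

$$\Lambda-5\omega\le\frac{c_0}{\omega}\le\frac M\rho+\delta\Big(\alpha+\frac2n\Big).$$

Thus $K\le\alpha+2/n+5/n^2<\alpha+1$, and the graph has an independent set of size $K$. ∎

**References**

Abreu, D. (1986). Extremal equilibria of oligopolistic supergames. *J. Econ. Theory* 39, 191–225.

Abreu, D. (1988). On the theory of infinitely repeated games with discounting. *Econometrica* 56, 383–396.

Bernheim, B. D., Stark, O. (1988). Altruism within the family reconsidered: Do nice guys finish last? *Am. Econ. Rev.* 78, 1034–1045.

Farrell, J., Maskin, E. (1989). Renegotiation in repeated games. *Games Econ. Behav.* 1, 327–360.

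Fudenberg, D., Maskin, E. (1986). The folk theorem in repeated games with discounting or with incomplete information. *Econometrica* 54, 533–554.

Fudenberg, D., Tirole, J. (1991). *Game Theory*. MIT Press.

Hamilton, W. D. (1964). The genetical evolution of social behaviour. *J. Theor. Biol.* 7, 1–52.

Hauser, O. P., Hilbe, C., Chatterjee, K., Nowak, M. A. (2019). Social dilemmas among unequals. *Nature* 572, 524–527.

Karp, R. M. (1972). Reducibility among combinatorial problems. In *Complexity of Computer Computations*, 85–103. Plenum.

Li, J., Wu, X., Su, Q. (2025). Fostering sustainable cooperation through strategic resource allocation and utilization on social networks. arXiv:2504.10910.

Nakao, K. (2008). Can altruism hinder cooperation? *Economics Bulletin* 4(26), 1–6.

Nowak, M., Sigmund, K. (1993). A strategy of win-stay, lose-shift that outperforms tit-for-tat in the Prisoner's Dilemma game. *Nature* 364, 56–58.

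Povey, R. (2020). Socially optimal altruism in a game of sequential punishment. Working paper, University of Oxford.

Sugden, R. (1986). *The Economics of Rights, Co-operation and Welfare*. Blackwell.

Trivers, R. L. (1971). The evolution of reciprocal altruism. *Q. Rev. Biol.* 46, 35–57.

Wolitzky, A. (2013). Cooperation with network monitoring. *Rev. Econ. Stud.* 80, 395–427.

Zhang, B., Dong, Y., Qin, C.-Z., Gavrilets, S. (2023). Kinship can hinder cooperation in heterogeneous populations. arXiv:2305.19026.
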